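\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}

\title{\bf Growth Rates of Bipolar Orientations \\ and Schnyder Woods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Felsner and Zickfeld asked how many bipolar orientations, 2-orientations and Schnyder woods a planar map with $n$ vertices can have. We settle three grid cases that they left open. The growth rates are $64/27$ and $3.1716\ldots$ for bipolar orientations of the square and triangular grids, and $3\sqrt3/2$ for Schnyder woods of the triangular grid. For arbitrary maps we lower the upper bounds from $1.87^n$ to $1.619^n$ for 2-orientations, from $3.97^n$ to $3.562^n$ for bipolar orientations, and from $8^n$ to $4.473^n$ for Schnyder woods. The exact maxima remain open.
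\end{abstract}

\section{Introduction}

Bipolar orientations are a basic tool in graph drawing, and they also count solutions to algebraic equations. Let $G$ be a connected graph with two distinct vertices $s$ and $t$, called the {\em poles}. An orientation of $G$ is {\em bipolar} if it is acyclic, $s$ is its only source, and $t$ is its only sink. We write $G+st$ for $G$ with an extra edge between the poles. The {\em beta invariant} $\beta(G)$ is the coefficient of $x$ in the Tutte polynomial $\mathcal{T}_G(x,y)$. The next result is classical.

\begin{proposition}[Greene--Zaslavsky \cite{GZ}] \label{prop:GZ}
The number of bipolar orientations of $G$ is $\beta(G+st)$.
\end{proposition}

Suppose that $G+st$ is 2-connected, and fix positive weights $u_{ij}$ on the edges of $G$. By \cite{AK, Var}, the same number counts the complex critical points of the potential
\begin{equation}
\label{eq:potential}
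\sum_{ij \in G} u_{ij} \cdot \log (x_i - x_j), \qquad \hbox{where $x_s = 0$ and $x_t = 1$.}
\end{equation}
It equals one precisely when $G+st$ is series-parallel \cite{Bry}.

\begin{example}[$n=4$] \label{ex:K4}
Let $G+st = K_4$. The edges at the poles have forced directions, and the fifth edge can point either way. Hence $\beta(K_4) = 2$. For unit weights, the two critical points of (\ref{eq:potential}) are $\bigl(\frac12 \pm \frac{\sqrt5}{10},\, \frac12 \mp \frac{\sqrt5}{10}\bigr)$; see \cite{AK}.
\end{example}

This article is about how large such counts can be for plane graphs with $n$ vertices. The poles always lie on the outer face. We also consider two related structures. A {\em 2-orientation} of a simple quadrangulation has out-degree $0$ at two opposite outer vertices and out-degree $2$ elsewhere. A {\em Schnyder wood} of a triangulation can be identified with an orientation of the inner edges that has out-degree $3$ at inner vertices and $0$ at outer vertices \cite{FO}. Schnyder woods exist on all 3-connected plane graphs, and we recall that version in Section~\ref{sec5}.

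Felsner and Zickfeld \cite{FZ} gave exponential bounds for these counts, both on grids and on arbitrary maps, and they posed the problem of narrowing the gaps. They singled out two issues in \cite[Section 7]{FZ}. One is their upper bound $8^n$ for Schnyder woods. The other is that they could not turn the ice constants of Lieb and Baxter into lower bounds.

Let $G_k$ be the square grid on $\{1,\ldots,k\}^2$. The triangular grid $T_k$ has the additional edges from $(i,j)$ to $(i+1,j+1)$. We complete $T_k$ to a triangulation $T_k^*$ by an outer triangle $a_1a_2a_3$. Here $a_1$ is joined to the side $j=k$, the vertex $a_2$ is joined to the side $i=k$, and $a_3$ is joined to the other two sides. We shall need the constant
\begin{equation}
\label{eq:z}
z \,\,=\,\, \frac{1}{4\pi^2} \int_0^{2\pi}\!\!\! \int_0^{2\pi} \log \bigl( 6 - 2\cos\theta - 2\cos\phi - 2\cos(\theta+\phi) \bigr)\, d\theta\, d\phi \,\,=\,\, 1.615329\ldots
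\end{equation}
This is the spanning tree entropy of the triangular lattice \cite{Wu}. Our first theorem settles the grid cases.

\begin{theorem} \label{thm:grids}
Let $n = k^2$. The following hold as $k \to \infty$, for any poles on the outer face.
\begin{enumerate}
\item[(a)] The square grid $G_k$ has $(64/27)^{n+o(n)}$ bipolar orientations.
\item[(b)] The triangular grid $T_k$ has $\mu^{n+o(n)}$ bipolar orientations, where $\mu = \sqrt{2e^z} = 3.1716\ldots$
\item[(c)] The triangulation $T_k^*$ has $(3\sqrt3/2)^{n+o(n)}$ Schnyder woods.
\end{enumerate}
\end{theorem}

The results of \cite{FZ} confine these three rates to the intervals $[2.18,\, 2.62]$, $[2.91,\, 3.97]$ and $[2.37,\, 2.599]$. Our second theorem concerns arbitrary maps. We write $F_1 = F_2 = 1$, $F_3 = 2, \ldots$ for the Fibonacci numbers.

\begin{theorem} \label{thm:upper}
The following bounds hold for graphs with $n \geq 6$ vertices.
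\begin{enumerate}
\item[(a)] A quadrangulation has at most $F_{n-5}$ 2-orientations.
\item[(b)] A plane graph has at most $\bigl( \frac{3+\sqrt{17}}{2} \bigr)^{n-1}$ bipolar orientations.
\item[(c)] A 3-connected plane graph has at most $20^{n/2}/64$ Schnyder woods.
\end{enumerate}
\end{theorem}

The table shows the effect on the exponential growth rates of the maxima. The earlier bounds are the best that we know of. They come from \cite{FZ}, except for $1.87$, which is due to Buchin, Speckmann and Verdonschot \cite{BSV}. New bounds are in boldface.
\begin{center}
\begin{tabular}{l|c|c}
 & earlier & this paper \\ \hline
2-orientations of quadrangulations & $[1.53,\ 1.87]$ & $[{\bf 1.5396},\ {\bf 1.6181}]$ \\
bipolar orientations of plane graphs & $[2.91,\ 3.97]$ & $[{\bf 3.1716},\ {\bf 3.5616}]$ \\
Schnyder woods of triangulations & $[2.37,\ 3.56]$ & $[{\bf 2.5980},\ 3.56]$ \\
Schnyder woods of 3-connected graphs & $[3.209,\ 8]$ & $[3.209,\ {\bf 4.4722}]$
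\end{tabular}
\end{center}
The lower bounds come from the grids, but they hold for all large $n$. Indeed, one can subdivide edges without changing $\beta$, and one can insert vertices of degree three into a triangulation without changing the number of Schnyder woods. We do not determine any of the four maxima exactly.

Section \ref{sec2} proves parts (a) and (b) of Theorem \ref{thm:upper} by series-parallel reductions. Section \ref{sec3} deals with parts (a) and (c) of Theorem \ref{thm:grids}. In Section \ref{sec4} we obtain the constant $\mu$ from the critical Ising model. These two sections take as input the free energies computed by Lieb \cite{Lieb}, Baxter \cite{Bax69} and Houtappel \cite{Hou}, which we state where they are used. Section \ref{sec5} proves the bound for 3-connected graphs and ends with open questions.

\section{Eliminating a vertex}
\label{sec2}

Graphs in this section may have loops and parallel edges. Isolated vertices do not affect $\beta$, so we discard them. We use two facts due to Crapo \cite{Cra}. First, $\beta$ is nonnegative, and
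\begin{equation}
\label{eq:delcon}
\beta(G) \,=\, \beta(G - e) + \beta(G/e) \qquad \hbox{if $e$ is neither a loop nor a bridge.}
\end{equation}
Second, a graph with at least two edges has $\beta > 0$ if and only if it is loopless, connected, and has no cut vertex. We call such graphs {\em 2-connected}. A single loop has $\beta = 0$, and a single bridge has $\beta=1$.

By (\ref{eq:delcon}), deleting one of two parallel edges preserves $\beta$. So does contracting an edge at a vertex of degree two, in a 2-connected graph with at least three edges. A 2-connected graph is built from any 2-connected subgraph by adding ears, and an ear is a subdivided edge. Therefore
\begin{equation}
\label{eq:monotone}
\beta(H) \,\leq\, \beta(G) \qquad \hbox{for every subgraph $H$ of a 2-connected graph $G$.}
\end{equation}

The link to 2-orientations is the {\em angle graph} of a 2-connected plane graph $G$. Its nodes are the vertices and faces of $G$, and it has an edge $vf$ for each corner of a face $f$ at a vertex $v$. This is a simple quadrangulation with one face per edge of $G$, and every simple quadrangulation arises in this way. Fix an edge $st$ of $G$ and a bipolar orientation with poles $s,t$. Direct $vf$ towards $f$ if exactly one of the two edges at that corner enters $v$, and towards $v$ otherwise. This rule is a bijection onto the 2-orientations in which $s$ and $t$ have out-degree zero \cite{FOR}. Hence the angle graph has $\beta(G)$ 2-orientations.

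\begin{proof}[Proof of Theorem \ref{thm:upper} (a)]
Let $f(m)$ be the maximum of $\beta$ over planar graphs with at most $m$ edges. A quadrangulation with $n$ vertices has $n-2$ faces, so it suffices to show that
\begin{equation}
\label{eq:fib}
f(m) \,\leq\, F_{m-3} \qquad \hbox{for $m \geq 4$.}
\end{equation}
We have $f(2) = 1$. Let $G$ be planar and 2-connected with $m \geq 3$ edges. If $G$ has parallel edges or a vertex of degree two, then $\beta(G) \leq f(m-1)$. This always happens for $m \leq 5$, so $f(4) = f(5) = 1$.

Otherwise $G$ is simple with minimum degree at least three. By Euler's formula, it contains a triangle or a vertex of degree three. If $e$ lies on a triangle, then $G/e$ has parallel edges, and so $\beta(G/e) \leq f(m-2)$. If $e$ ends at a vertex of degree three, then $G-e$ has a vertex of degree two, and so $\beta(G-e) \leq f(m-2)$. In both cases (\ref{eq:delcon}) gives $\beta(G) \leq f(m-1) + f(m-2)$. This proves (\ref{eq:fib}).
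\end{proof}

Stoimenow \cite{Sto} used a recursion of this kind to bound determinants of knots. The bound (\ref{eq:fib}) also has an arithmetic consequence.

\begin{corollary}
If the unit square is tiled by $m \geq 3$ rectangles of rational area, then the coordinates of their corners generate a number field of degree at most $F_{m-2}$.
\end{corollary}

\begin{proof}
Let $G$ be the plane graph whose vertices are the maximal horizontal segments and whose edges are the tiles. By Abrams and Kenyon \cite{AK}, the heights of the segments form a critical point of (\ref{eq:potential}), with the areas as weights. Its Galois conjugates are critical points too, so there are at most $f(m+1)$ of them. The width of a tile is its area divided by its height, so it lies in the same field.
\end{proof}

To bound $\beta$ in terms of the number of vertices, we remove a whole vertex at once. This is in the spirit of the reductions of Birkhoff and Lewis \cite{BL} for chromatic polynomials.

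\begin{lemma} \label{lem:eliminate}
Let $G$ be simple and 2-connected, and let $v$ be a vertex with neighbors $u_1,\ldots,u_d$, in any order. Let $G^{(i)}$ be obtained from $G$ by deleting $vu_1,\ldots,vu_{i-1}$, contracting $vu_i$, and removing one edge from each parallel pair. Then
$$ \beta(G) \,\,=\,\, \beta(G^{(1)}) + \beta(G^{(2)}) + \cdots + \beta(G^{(d-1)}). $$
\end{lemma}

\begin{proof}
Apply (\ref{eq:delcon}) to $vu_1,\ldots,vu_{d-1}$ in turn. None of these edges is a bridge when its turn comes, because $G-v$ is connected and $vu_d$ is still present. After all $d-1$ deletions, $vu_d$ is a bridge, so the remaining term is zero.
\end{proof}

\begin{example}[$n=6$]
Let $G$ be the octahedron, and take $u_1,u_2$ non-adjacent. Then $G^{(1)}$ and $G^{(3)}$ are $K_5$ minus an edge, while $G^{(2)}$ is the wheel with four spokes. We find $\beta(G) = 4+3+4 = 11$. The middle term is smaller because $G^{(2)}$ has one edge fewer. The next result keeps track of such savings.
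\end{example}

A connected graph with $n$ vertices and $m$ edges has {\em rank} $r = n-1$ and {\em nullity} $\nu = m-r$.

\begin{proposition} \label{prop:weighted}
Set $b = (\sqrt{17}-1)/4$ and $a = 1/(2b+b^2)$. Every connected planar graph of rank $r$ and nullity $\nu$ satisfies $\beta(G) \leq a^{-r} b^{-\nu}$.
\end{proposition}

\begin{proof}
We use induction on the number of edges. Since $a,b<1$, we may assume that $\beta(G) > 1$ and that $G$ has no parallel edges. Thus $G$ is simple and 2-connected. In the setting of Lemma \ref{lem:eliminate}, let $c_i$ be the number of indices $j>i$ such that $u_iu_j$ is an edge. The graph $G^{(i)}$ is connected, of rank $r-1$ and nullity $\nu - (i-1) - c_i$. It therefore suffices to find a vertex $v$, and an order of its neighbors, such that
\begin{equation}
\label{eq:goal}
\sum_{i=1}^{d-1} b^{\,i-1+c_i} \,\,\leq\,\, 2b + b^2 .
\end{equation}

Embed $G$ in the plane. Euler's formula can be written as
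$$ \sum_v \biggl( 1 - \frac{\deg v}{2} + \sum_{f \ni v} \frac{1}{\deg f} \biggr) \,\,=\,\, 2. $$
Choose $v$ with a positive summand. All faces have degree at least three, so one of the following cases occurs.
\begin{enumerate}
\item[(i)] We have $d \leq 3$. The sum in (\ref{eq:goal}) is at most $1+b$, and $1 \leq b+b^2$.
\item[(ii)] We have $d=4$, and $v$ lies on a triangle $vu_1u_2$. The sum is at most $b+b+b^2$.
\item[(iii)] We have $d=5$, and $v$ lies on at least four triangular faces. Its neighbors form a path $w_1 w_2w_3w_4 w_5$. Take $u_1 = w_2$ and $u_2 = w_4$, so that $c_1,c_2 \geq 2$. The sum is at most $b^2+b^3+b^2+b^3$. This equals $2b+b^2$ because $2b^2+b=2$.
\end{enumerate}
Hence (\ref{eq:goal}) holds in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} (b)]
We may assume that $G$ is connected and loopless. After removing parallel edges, the planar graph $G+st$ has $r = n-1$ and $\nu \leq 2n-5 < 2r$. Propositions \ref{prop:GZ} and \ref{prop:weighted} give the bound $(ab^2)^{-r}$. Finally, $1/(ab^2) = 1+2/b = (3+\sqrt{17})/2$.
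\end{proof}

\section{Ice}
\label{sec3}

Let $\LL$ be the square lattice or the triangular lattice. A vertex of an oriented graph is {\em balanced} if its in-degree equals its out-degree. Consider the $k \times l$ torus quotients of $\LL$. We take $k,l$ even in the square case, and we use the helical gluing of \cite{Bax69, FZ} in the triangular case. Lieb \cite{Lieb} and Baxter \cite{Bax69} found, by the Bethe ansatz, the growth rate per vertex of the number of orientations in which all vertices are balanced. As $k,l \to \infty$, it is
\begin{equation}
\label{eq:ice}
w \,=\, (4/3)^{3/2} \quad \hbox{(square lattice)}, \qquad\quad w \,=\, 3\sqrt3/2 \quad \hbox{(triangular lattice)}.
\end{equation}
We shall transfer these constants from the torus to the plane.

A {\em patch} $H$ is a cycle of $\LL$ together with everything inside it. Let $N$ be its number of vertices and $p$ the length of the cycle. Fix an orientation $O$ of $\LL$ in which every face is a directed cycle. We write $Z(H)$ for the number of orientations of $H$ that have the same out-degrees as the restriction of $O$ to $H$. We write $Z_{\rm free}(H)$ for the number of orientations of $H$ in which all interior vertices are balanced. Clearly, $Z(H) \leq Z_{\rm free}(H)$.

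\begin{proposition} \label{prop:flat}
Along any sequence of patches with $p/N \to 0$, both $Z(H)$ and $Z_{\rm free}(H)$ equal $w^{N+o(N)}$.
\end{proposition}

Statements of this type are familiar in statistical mechanics; see \cite{BKuW} for free boundary conditions and \cite{She} for a general theory. We give a direct proof by reflection.

\begin{proof}
Let $\Lambda$ be the dual lattice of $\LL$, drawn with edges of unit length. It is the square lattice or the honeycomb. Let $h_0$ be a proper coloring of $\Lambda$ with the colors $0$ and $1$. A {\em height function} is an integer function $h \equiv h_0 \pmod 2$ that changes by $\pm 1$ along every edge. We orient each edge of $\LL$ so that the higher face is on its left. Then all vertices are balanced, and we may assume that $h_0$ gives $O$. Conversely, an orientation counted by $Z_{\rm free}(H)$ comes from a height function on the bounded faces of $H$. Let $U$ be the set of all other vertices of $\Lambda$. Distinct height functions that agree with $h_0$ on $U$ give distinct orientations counted by $Z(H)$.

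The lines spanned by the edges of $\Lambda$ cut the plane into unit squares or unit triangles. Reflection in any such line preserves $\Lambda$ and $h_0$. Fix an integer $j$, and let $B$ be a closed square or equilateral triangle of side $j$ bounded by such lines. Repeated reflection in its sides tiles the plane by {\em blocks}, and it defines a folding map from the plane onto $B$. Every edge of $\Lambda$ lies in a block. There is a constant $K$, independent of $j$, such that any two vertices in a block have distance less than $Kj$ in $\Lambda$.

Call a block {\em deep} if all its vertices have distance greater than $Kj$ from $U$. The number of deep blocks is $D = N/\alpha_j + O_j(p)$, where $\alpha_j = \Theta(j^2)$ is the area of $B$ divided by the area of a face of $\Lambda$. All but $O_j(p)$ edges of $H$ are dual to edges in deep blocks. Let $f_j$ be the number of height functions on $\Lambda \cap B$ with values in $[-Kj,Kj]$. On a deep block, a height function on the faces of $H$ can be shifted into this range by an even constant. Hence
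\begin{equation}
\label{eq:iceupper}
Z_{\rm free}(H) \,\,\leq\,\, 2^{O_j(p)} \cdot f_j^{\,D}.
\end{equation}

The boundary of $B$ contains at most $4j$ vertices. So, at least $f_j/(2Kj+1)^{4j}$ of our functions share the same boundary values. Choose one of these for each deep block, use a fixed one for all other blocks, and pull back under the folding map. The result is a height function $g$ on $\Lambda$ with $|g| \leq Kj$. We now correct $g$ near $U$. The functions
$$ h^+(u) \,=\, \min_{v \in U} \bigl( h_0(v) + {\rm dist}(u,v) \bigr) \quad {\rm and} \quad
h^-(u) \,=\, \max_{v \in U} \bigl( h_0(v) - {\rm dist}(u,v) \bigr) $$
are $1$-Lipschitz and have the parity of $h_0$, so they are height functions. Both agree with $h_0$ on $U$. On deep blocks we have $h^- \leq -Kj$ and $h^+ \geq Kj$. Thus $\max(h^-,\min(g,h^+))$ is a height function that equals $h_0$ on $U$ and equals $g$ on all deep blocks. This shows that
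\begin{equation}
\label{eq:icelower}
Z(H) \,\,\geq\,\, \bigl( f_j/(2Kj+1)^{4j} \bigr)^D .
\end{equation}

By (\ref{eq:iceupper}) and (\ref{eq:icelower}), all limit points of $N^{-1} \log Z(H)$ and $N^{-1} \log Z_{\rm free}(H)$ lie in an interval of length $O(\log j/j)$ that does not depend on the sequence of patches. Letting $j \to \infty$, we get one common limit. The $k \times l$ torus consists of a patch $H$ and $O(k+l)$ further edges, and it inherits the orientation $O$. Its number of balanced orientations thus lies between $Z(H)$ and $2^{O(k+l)} Z_{\rm free}(H)$. Hence the common limit is $\log w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grids} (a) and (c)]
For (c), let $O$ direct the edges along $(1,0)$, $(0,1)$ and $(-1,-1)$. Each triangle is then a directed cycle. In every Schnyder wood of $T_k^*$, the inner edges at $a_1,a_2,a_3$ point towards these vertices. Together with the restriction of $O$, they give out-degree three at each vertex of $T_k$. So, the number of Schnyder woods is $Z(T_k)$, and Proposition \ref{prop:flat} applies.

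For (a), consider the angle graph of $G_k+st$. The faces that correspond to inner edges of $G_k$ form a patch $H$ in a rotated square lattice. It has $2n - O(k)$ vertices and boundary length $O(k)$, and it misses only $O(k)$ edges of the angle graph. A 2-orientation is balanced at the interior vertices of $H$. Hence $\beta(G_k+st) \leq 2^{O(k)} Z_{\rm free}(H)$.

Now let $s=(1,1)$ and $t=(k,k)$, and direct all edges of $G_k$ to the right or upwards. In the associated 2-orientation, each interior vertex points to the faces on its northwest and southeast, and each square points to its southwest and northeast corners. Thus every face of $H$ is a directed cycle. Reorienting $H$ with the same out-degrees gives $\beta(G_k+st) \geq Z(H)$. Since $w^2 = 64/27$, this proves (a) for opposite corners. The lower bound for other poles follows from (\ref{eq:monotone}), because $G_k$ contains a subdivision of $G_{k-2}$ with two opposite corners joined.
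\end{proof}

The angle graphs in this proof are quadrangulations that attain Lieb's constant $1.5396\ldots$. This is the first lower bound in our table.

\section{The Ising model}
\label{sec4}

We now turn to the constant $\mu$. Set $n=k^2$. For a function $\sigma$ from the vertices of $T_k$ to $\{-1,+1\}$, let $S(\sigma)$ be the set of edges whose ends have different values. We consider
$$ I_k \,\,=\,\, \sum_\sigma \,3^{-|S(\sigma)|/2}. $$
Let $I_k^+$ be the same sum over those $\sigma$ that are $+1$ on the boundary. The two sums differ by a factor $e^{O(k)}$. Houtappel's solution \cite{Hou} of the triangular Ising model states that, for $0<x<1$, the quantity $n^{-1} \log \sum_\sigma x^{|S(\sigma)|}$ converges to
$$ \frac{1}{8\pi^2} \int_0^{2\pi}\!\!\! \int_0^{2\pi} \log \Bigl( 1+3x^4 - 2x^2(1-x^2) \bigl(\cos\theta + \cos\phi + \cos(\theta+\phi)\bigr) \Bigr)\, d\theta\, d\phi . $$
At the critical point $x^2 = 1/3$, the argument of the logarithm is $2/9$ times that in (\ref{eq:z}). Hence
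\begin{equation}
\label{eq:ising}
3^n I_k \,=\, \mu^{n+o(n)} \qquad {\rm and} \qquad 3^n I_k^+ \,=\, \mu^{n+o(n)}.
\end{equation}

We shall compare $\beta$ with these sums by way of the oriented curves of Baxter, Kelland and Wu \cite{BKW}. The local computation in Lemma \ref{lem:walls} is the passage from colorings of the triangular lattice to a loop model on the honeycomb, due to Nienhuis \cite{Nie} and Baxter \cite{Bax86}. Baxter went on to study the chromatic polynomial of that lattice by the Bethe ansatz \cite{Bax87}. We need the derivative of this polynomial at its zero $q=1$, for a planar piece of the lattice, so we must control cancellation caused by the boundary. The next lemma does this. It adapts the factoring argument for signed domination in network reliability \cite{SC}.

\begin{lemma} \label{lem:domination}
Let $G$ be a graph with edge set $E$, and let $B$ be a set of its vertices. Form $G^+$ by adding a disjoint cycle $C$ and joining each vertex in $B$ to at least two distinct vertices of $C$. For $A \subseteq E$, let $c(A)$ be a complex number with $|c(A)| \leq 1$ that depends only on which pairs of vertices in $B$ are connected by $A$. Then
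$$ \biggl| \,\sum_{A \subseteq E} (-1)^{|A|} \,c(A) \,\biggr| \,\,\leq\,\, \beta(G^+). $$
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $E$ is empty, then $G^+$ is 2-connected apart from isolated vertices, so $\beta(G^+) \geq 1$. Otherwise pick $e \in E$. If $e$ lies on no path in $G$ between two distinct vertices of $B$, then adding $e$ to $A$ does not change $c(A)$, and the sum is zero. If $e$ lies on such a path, then that path extends to a cycle through $C$. Hence $e$ is neither a loop nor a bridge in $G^+$. We split the sum according to whether $e \in A$. Up to sign, the two parts are sums of the same kind for $G-e$ and $G/e$, where $B$ is replaced by its image in the latter case. The claim now follows from (\ref{eq:delcon}).
\end{proof}

Draw $T_k$ as a parallelogram made of $M = 2(k-1)^2$ equilateral triangles. It has $p = 4(k-1)$ boundary edges. Let $E^\circ$ be the set of its other edges. For $A \subseteq E^\circ$, take a small disk around each vertex and a thin band along each edge in $A$, and consider the boundary of their union. Inside the parallelogram we see closed curves and $p$ open curves. Each boundary edge carries two endpoints of open curves.

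Fix a real number $\gamma$ near $\pi/3$, and set $\zeta = e^{i\gamma/6}$ and $\delta = 2\cos\gamma = \zeta^6 + \zeta^{-6}$. An orientation of the curves gets the weight $\zeta^\vartheta$, where $\vartheta$ is the total counterclockwise turning in units of $60^\circ$. The two orientations of a closed curve thus contribute $\delta$. A {\em boundary state} $\eta$ prescribes the directions at the $2p$ endpoints. We define
\begin{equation}
\label{eq:W}
W(\eta) \,\,=\, \sum_{A \subseteq E^\circ} (-1/\delta)^{|A|} \!\! \sum_{\substack{\text{orientations} \\ \text{that agree with } \eta}} \!\!\! \zeta^{\vartheta}.
\end{equation}

\begin{lemma} \label{lem:walls}
If $\gamma = \pi/3$, then some boundary state satisfies $|W(\eta)| \geq e^{-O(k)}\, 3^n I_k^+$. If $\gamma = \pi/3 + O(1/n)$, then every boundary state satisfies $|W(\eta)| \leq e^{O(k)}\, 3^n I_k$.
\end{lemma}

\begin{proof}
In each triangle, the curves contain one arc around each of the three corners. Give a corner the sign $\epsilon = +1$ if its arc runs counterclockwise around the vertex, and $\epsilon=-1$ otherwise. The arc has weight $\zeta^\epsilon$. Consider an edge $uv \in E^\circ$. If $uv \notin A$, then the arcs continue across $uv$, so its two triangles have the same sign at $u$ and the same sign at $v$. If $uv \in A$, then in each of the two triangles the arcs at $u$ and $v$ are joined by a half turn. This forces them to have a common sign $\epsilon$, and the half turn has weight $\zeta^{-3\epsilon}$.

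We fix all signs and sum over $A$. This gives one factor for each $uv \in E^\circ$. If the signs at $u$ and $v$ differ in one of the two triangles, then the factor is $1$ when the other triangle repeats these signs, and it is $0$ otherwise. If they agree in both triangles, with values $\epsilon$ and $\epsilon'$, then the factor is
\begin{equation}
\label{eq:rankone}
{\bf 1}_{\epsilon = \epsilon'} \,-\, \frac{\zeta^{-3\epsilon-3\epsilon'}}{\delta} \,\,\,=\,\,\, \frac{\epsilon\, \zeta^{3\epsilon}}{\sqrt\delta} \cdot \frac{\epsilon'\, \zeta^{3\epsilon'}}{\sqrt\delta}.
\end{equation}
Call an edge a {\em wall} if the signs at its ends differ. We assign the two factors in (\ref{eq:rankone}) to the two triangles. We also insert a factor $\epsilon\zeta^{3\epsilon}/\sqrt\delta$ for each boundary edge that is not a wall, and we write $\widetilde W(\eta)$ for the resulting sum. The ratio of $\widetilde W(\eta)$ to $W(\eta)$ is determined by $\eta$, and its modulus is $1+O(k/n)$. A triangle without walls now has weight $\epsilon \zeta^{12\epsilon} \delta^{-3/2}$. Every other triangle has two walls and weight $\epsilon \zeta^{4\epsilon} \delta^{-1/2}$, where $\epsilon$ is its majority sign.

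The set $S$ of walls meets each triangle in zero or two edges, so $S = S(\sigma)$ for some $\sigma$. Fix $S$. Gluing triangles along walls partitions them into {\em pieces}: single triangles without walls, closed strips, and strips that end on the boundary. Each piece has two sign patterns, and these can be chosen independently until $\eta$ is imposed. A triangle without walls contributes
\begin{equation}
\label{eq:empty}
(\zeta^{12} - \zeta^{-12}) \,\delta^{-3/2} \,\,=\,\, 2i \sin\gamma \cdot \delta^{-1/2}.
\end{equation}
A closed strip of $l$ triangles follows a cycle in the honeycomb, with all plus signs on one side. In each triangle, this cycle turns towards the corner with the minority sign. The numbers of left and right turns differ by six. Hence $l$ is even, the majority signs sum to $\pm 6$, and their product is $(-1)^{l/2 \mp 3} = -i^{\,l}$. The strip therefore contributes
\begin{equation}
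\label{eq:strip}
-i^{\,l} \,(\zeta^{24} + \zeta^{-24})\, \delta^{-l/2} \,\,=\,\, -2\cos 4\gamma \cdot i^{\,l}\, \delta^{-l/2}.
\end{equation}

For $\gamma = \pi/3$ we have $\delta=1$, and the values of (\ref{eq:empty}) and (\ref{eq:strip}) are $i\sqrt3$ and $i^{\,l}$. We sum over the $2^p$ boundary states in which no boundary edge is a wall. Then all strips are closed, and they contain $|S|$ triangles in total. We obtain
$$ \sum_\eta \widetilde W(\eta) \,\,=\,\, \sum_S \,(i\sqrt3)^{M-|S|}\, i^{\,|S|} \,\,=\,\, i^M\, 3^{M/2}\, I_k^+ . $$
Since $M/2 = n - O(k)$, the first assertion follows.

Now fix any $\eta$, and let $\gamma = \pi/3 + O(1/n)$. The state $\eta$ restricts the signs only on the $O(k)$ pieces that contain a boundary edge. Each of these contributes $O(1)$, because $|\zeta|=1$ and $\delta = 1+O(1/n)$. The other pieces contribute (\ref{eq:empty}) or (\ref{eq:strip}). In modulus, their product is within a constant factor of its value at $\gamma=\pi/3$. There are at most $M-|S|+p$ triangles without walls. So, the term indexed by $S$ is at most $e^{O(k)} 3^{(M-|S|)/2}$ in modulus. Summing over $S$ proves the second assertion.
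\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grids} (b)]
For the lower bound, take $\gamma = \pi/3$ and the state $\eta$ from Lemma \ref{lem:walls}. Let $c(A)$ be the inner sum in (\ref{eq:W}). Each closed curve contributes $\delta = 1$. An open curve has at most one orientation that agrees with $\eta$, so $|c(A)| \leq 1$. Its turning is determined by its endpoints, since it is a simple arc in a disk with prescribed directions at both ends. Each open curve follows a component of $A$ from one boundary vertex to the cyclically next boundary vertex in that component. Hence $c(A)$ depends only on which boundary vertices are connected by $A$.

Place $T_k$ in the interior of $T_{k+2}$. Each boundary vertex of $T_k$ has at least two neighbors on the outer cycle $C$ of $T_{k+2}$. We apply Lemma \ref{lem:domination} to the edge set $E^\circ$, with $G^+$ a subgraph of $T_{k+2}$. Using (\ref{eq:monotone}), we get for any poles
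\begin{equation}
\label{eq:trilower}
\beta(T_{k+2}+st) \,\,\geq\,\, \beta(G^+) \,\,\geq\,\, |W(\eta)| \,\,\geq\,\, e^{-O(k)}\, 3^n I_k^+ .
\end{equation}

For the upper bound, let $G = T_k+st$, and choose $\gamma = \pi/3+O(1/n)$ so that $q = \delta^2$ equals $1-1/n$. The chromatic polynomial is $P_G(q) = \pm\, q \cdot \mathcal{T}_G(1-q,0)$. The Tutte polynomial has nonnegative coefficients, so $|P_G(q)| \geq q(1-q)\, \beta(G)$.

Let $\kappa(A)$ be the number of components of the spanning subgraph with edge set $A$. By Euler's formula, the union of its disks and bands is bounded by $\lambda(A) = 2\kappa(A) + |A| - n$ closed curves. Therefore
$$ P_G(q) \,\,=\,\, \sum_A (-1)^{|A|} q^{\kappa(A)} \,\,=\,\, \delta^n \sum_A (-1/\delta)^{|A|}\, \delta^{\lambda(A)} , $$
where $A$ runs over all sets of edges of $G$. Route the bands for $st$ and for the $p$ boundary edges outside the parallelogram, and expand $\delta^{\lambda(A)}$ as a sum over orientations of the curves. There are $e^{O(k)}$ choices for the bands and orientations outside the parallelogram. Each choice determines a boundary state $\eta$, and it contributes $W(\eta)$ times a factor of modulus $O(1)$. Lemma \ref{lem:walls} now gives $\beta(G) \leq e^{O(k)}\, 3^n I_k$. Together with (\ref{eq:ising}) and (\ref{eq:trilower}), this proves the theorem.
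\end{proof}

\section{Three-connected graphs}
\label{sec5}

Let $G$ be a simple 3-connected plane graph with three marked vertices $a_1,a_2,a_3$ on its outer face. Felsner \cite{Fel} identified the Schnyder woods of $G$ with certain orientations of the overlay of $G$ and its dual; see also \cite[Section 3]{FZ}. Primal and dual vertices have out-degree three, and each crossing of an edge with its dual has out-degree one. After discarding the directions that are forced at the outer face, his bijection reads as follows.

\begin{proposition}[Felsner] \label{prop:felsner}
Schnyder woods of $G$ are in bijection with the ways to assign each inner edge to one of its two endpoints or one of its two faces, such that each $a_i$ receives $\deg a_i - 2$ edges, and every other vertex or bounded face $y$ receives $\deg y - 3$ edges.
\end{proposition}

\begin{example}
In a triangulation, the faces receive nothing. Directing each inner edge towards its recipient, we recover the definition in the Introduction. In the interior of a square grid, each vertex and each face receives one edge. Here the assignments are perfect matchings. The square grid gives the lower bound $3.209$ in \cite{FZ}.
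\end{example}

Perfect matchings in a planar graph can be bounded by applying Hadamard's inequality to Kasteleyn's matrix, as in \cite{BKKSS}. We extend that argument from rows of a matrix to exterior forms. Let $\Gamma$ be a simple plane bipartite graph with vertex classes $X$ and $Y$, and fix integers $\ell(y) \geq 0$ for $y \in Y$. An {\em assignment} is a map $\varphi : X \to Y$ that sends each vertex to a neighbor and satisfies $|\varphi^{-1}(y)| = \ell(y)$ for all $y$.

\begin{lemma} \label{lem:hadamard}
If $\,\deg_\Gamma y \leq \ell(y) + 3$ for all $y \in Y$, then the number of assignments is at most
$$ \prod_{y \in Y} \binom{\deg_\Gamma y}{\ell(y)}^{\! 1/2}. $$
\end{lemma}

\begin{proof}
We may assume that an assignment exists. Place a marker next to each $y \in Y$, off the edges, and order the neighbors of $y$ counterclockwise, starting from the marker. For a cycle $C$, let $v(C)$ be the number of vertices strictly inside $C$. Let $m(C)$ be the sum of $\ell(y)-1$ over all $y$ whose marker is inside $C$. We claim that there are signs $\rho(e) = \pm 1$ such that
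\begin{equation}
\label{eq:kasteleyn}
\prod_{e \in C} \rho(e) \,\,=\,\, (-1)^{\,l-1+v(C)+m(C)} \qquad \hbox{for every cycle $C$ of length $2l$.}
\end{equation}
By Kasteleyn \cite{Kas}, a plane graph has an orientation in which the number of clockwise edges on each cycle $C$ is congruent to $v(C)+1$ modulo two. Give the sign $+1$ to the edges directed from $X$ to $Y$, and $-1$ to the others. This yields (\ref{eq:kasteleyn}) without the term $m(C)$. Next, draw a generic ray from each marker for which $\ell(y)$ is even, and switch the sign of an edge at each crossing with a ray. This proves the claim.

We work in the exterior algebra of $\RR^X$, with its standard Euclidean norm. For a set $J$ of neighbors of $y$, let $e_{y,J}$ be the wedge product of the vectors $\rho(xy)\, e_x$ for $x \in J$, taken in the order at $y$. Put $\omega_y = \sum_{|J| = \ell(y)} e_{y,J}$. Then $\|\omega_y\|$ is the factor indexed by $y$ in the lemma. The product $\bigwedge_y \omega_y$ is a sum with one term $\pm \bigwedge_x e_x$ for each assignment.

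We show that all these terms have the same sign. Given assignments $\varphi$ and $\varphi'$, direct the edges used only by $\varphi$ towards $Y$, and those used only by $\varphi'$ towards $X$. The resulting digraph is balanced, so it decomposes into cycles. It thus suffices to treat the case when $\varphi$ and $\varphi'$ differ along one cycle $C = x_1y_1 \cdots x_ly_l$, with $y_i$ giving up $x_i$ and receiving $x_{i+1}$.

Substituting $x_{i+1}$ for $x_i$ in place changes the sign by $(-1)^{l-1} \prod_{e \in C} \rho(e)$. We must then restore the order at each $y_i$. The other $\ell(y_i)-1$ vertices assigned to $y_i$ do not lie on $C$. Suppose $n_i$ of them are inside $C$. Restoring the order takes $n_i$ transpositions if the marker of $y_i$ is outside $C$, and $\ell(y_i)-1-n_i$ transpositions if it is inside. The number of vertices of $X$ inside $C$ equals $\sum_i n_i + \sum \ell(y)$, where the second sum is over $y$ strictly inside $C$. Hence the total number of transpositions is congruent to $v(C)+m(C)$ modulo two. By (\ref{eq:kasteleyn}), the sign does not change. We conclude that the number of assignments is $\| \bigwedge_y \omega_y \|$.

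It remains to prove that $\|\omega_y \wedge \xi\| \leq \|\omega_y\| \cdot \|\xi\|$ for every form $\xi$. Decompose $\xi$ by its monomial in the non-neighbors of $y$ and by its degree in the neighbors of $y$. The summands are orthogonal, and they remain so after multiplying by $\omega_y$. We may thus assume that $\xi$ involves only neighbors of $y$ and is homogeneous, say of degree $j$. Multiplication by a unit vector has operator norm one, so the inequality holds for $j \leq 1$. Now let $j \geq 2$ and $\omega_y \wedge \xi \neq 0$. The complementary degree $\deg_\Gamma y - \ell(y) - j$ is $0$ or $1$. By Hodge duality on the span of the neighbors, there is a unit form $\psi$ of that degree such that
$$ \|\omega_y \wedge \xi\| \,\,=\,\, \|\omega_y \wedge \psi \wedge \xi\| \,\,\leq\,\, \|\omega_y \wedge \psi\| \cdot \|\xi\| \,\,\leq\,\, \|\omega_y\| \cdot \|\xi\|. $$
The first inequality is Cauchy--Schwarz for forms of complementary degrees, and the second is the case $j \leq 1$.
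\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} (c)]
Let $X$ be the set of inner edges of $G$, and let $Y$ be the set of its vertices and bounded faces. Their incidence graph $\Gamma$ is planar, and $\deg_\Gamma y \leq \deg y$. The numbers $\ell(y)$ in Proposition \ref{prop:felsner} satisfy the hypothesis of Lemma \ref{lem:hadamard}. Each $a_i$ lies on two outer edges, so its factor is $1$. Hence the number $\Sigma$ of Schnyder woods satisfies
$$ \Sigma^2 \,\,\leq\,\, \prod_v \binom{\deg v}{3} \cdot \prod_f \binom{\deg f}{3}, $$
where we may take the products over all vertices and all faces. For the faces we use $\binom{d}{3} \leq 4^{d-3}$. Euler's formula gives $\sum_f (\deg f - 3) = \sum_v (3 - \frac12 \deg v) - 6$. Therefore
$$ \Sigma^2 \,\,\leq\,\, 4^{-6} \,\prod_v \binom{\deg v}{3} \,2^{\,6-\deg v}. $$
For $\deg v = 3,4,5,6$, the factors are $8,16,20,20$, and they decrease from there on. We conclude that $\Sigma^2 \leq 20^n/4^6$.
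\end{proof}

Every lower bound in our table now comes from a lattice whose growth rate is known exactly. The gap is narrowest for 2-orientations, where it is about five percent.

\begin{question}
Are the lattices extremal? In particular, is $\beta(G) \leq (4/3)^{3m/2}$ for every planar graph with $m$ edges, and is $\beta(G) \leq \mu^n$ for every planar graph with $n$ vertices?
\end{question}

Theorem \ref{thm:grids} (b) says that $\beta(T_k)^2$ grows like $2^n$ times the number of spanning trees of $T_k$. We obtained this by comparing two integrals.

\begin{question}
Is there a combinatorial reason for this relation? Does every plane triangulation with $n$ vertices and $\tau$ spanning trees satisfy $\beta^2 \leq 2^n \tau$?
\end{question}

\end{document}
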